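# Beyond chains: Iterated admissibility in all games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The iterated deletion of weakly dominated strategies is well behaved in finite games and in win/lose games of perfect information. With three payoffs it breaks down, because a dominated strategy need not have an admissible one above it. Maximal chains of strategies were proposed as a remedy, but they may fail to exist, and they account for only one round of deletion.

We replace the set of surviving strategies by a filter. The resulting iteration is defined for every game and every ordinal, and it never runs empty. It preserves the value of zero-sum games and, for bounded payoffs, supports a finitely additive equilibrium. It coincides with the classical iteration in finite games and, at every finite round, in win/lose games of perfect information. For quantitative ω-regular games, verification and synthesis after any finite number of rounds are decidable, and finite memory suffices. We also show that the classical iteration solves every well-founded zero-sum game with $n$ outcomes in $n-1$ rounds, which settles a problem of Apt and Simon.

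## 1 Introduction

When the components of a reactive system have objectives of their own, synthesis needs an account of what each may assume about the others. Admissibility provides one. A player avoids dominated strategies, expects the others to do the same, deletes whatever becomes dominated under this expectation, and so on.

Berwanger [3] showed that this reasoning is sound in infinite win/lose games of perfect information. At each round, every deleted strategy is dominated by a survivor. For regular objectives, the survivors form a regular set. Algorithms for verification and synthesis were built on these facts [7, 6].

The foundation disappears as soon as a player has three payoffs. There may be an infinite increasing sequence of strategies with no admissible strategy above it [5]. Deleting the whole sequence can cost a player a payoff that she was able to guarantee (Example 1).

Basset, Jecker, Pauly, Raskin and Van den Bogaard [2] therefore proposed maximal *chains* of strategies as the rational behaviours. They showed that this works for countable sets of strategies and fails in general, and they made it effective for generalised safety/reachability games. They left open the game-theoretic merits of the approach and its extension to ω-regular objectives. Their notion does not address iteration.

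Our starting point is that a round of deletion may have many legitimate results and no smallest one. These results are closed under finite intersection, so they generate a filter. The next round can then compare strategies against *almost all* opponents in the sense of this filter.

**Our contributions.** We define this iteration for every game with finitely many players (Definition 4). No topology, measurability or countability is assumed.

- The filters are proper at every ordinal (Theorem 7). Payoffs that the players can separately guarantee against rational opponents can be realised together (Theorem 10), so zero-sum values are preserved (Corollary 11). The limit supports an equilibrium (Theorem 12).
- The iteration is the classical one for as long as the latter keeps a dominator of every strategy it deletes (Proposition 13). On countable strategy sets, the first round describes the behaviour of almost all maximal chains (Proposition 15).
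- In sequential games with upper semicontinuous payoffs of finite range, the classical iteration keeps such dominators at every finite round, whatever the branching (Theorem 18). As a consequence, it solves every well-founded zero-sum game with $n$ outcomes in $n-1$ rounds (Theorem 19).
- For games with finitely many ω-regular payoff levels, turn-based or concurrent, every finite round is definable in monadic second-order logic. Model checking and synthesis are decidable (Theorem 23), and finite-memory strategies suffice (Theorem 24). Chains of arbitrary strategies cannot support such a theory: for one fixed regular game, the existence of a maximal chain is independent of ZFC (Proposition 25).

**Related work.** The extension of iterated admissibility to quantitative objectives is listed as future work in [7]. A single round is treated in [5]. Under imperfect information, admissible strategies may fail to exist even for win/lose objectives [4]. Pauly [17] extended the comparison of uniform chains from [2] to ω-regular conditions. The use of tree automata for sets of strategies goes back to [3].

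The lack of undominated dominators is an old difficulty in game theory. Jackson [13] excludes it by assumption, and Hsieh et al. [12] delete only strategies that have an undominated dominator. Simon and Stinchcombe [21] pass to limits of admissible strategies in compact continuous games.

Closest in generality is the work of Khan, Pedersen and Stinchcombe [14]. They run the classical iteration in finite subgames and take finitely additive limits of the resulting equilibria. Theorem 12 uses the same limiting device, whereas our iteration takes place in the game itself. Whitmeyer [23] shows that a universally existing equilibrium notion cannot be required to ignore the set of all dominated strategies.

Theorem 19 is due to Ewerhart [10] for finite trees. Apt and Simon [1] extended it to a subclass of the well-founded games and left the general case open. Our counting argument is Ewerhart's, and the new ingredient is Theorem 18.

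The sets we call reductions are the dense open sets of forcing [15], and Proposition 15 is a standard genericity argument.

## 2 Background

### 2.1 Games and dominance

A *game* consists of a finite set $P$ of players and, for each $i\in P$, a non-empty set $\Sigma_i$ of strategies and a payoff function $p_i:\Sigma\to\mathbb R$, where $\Sigma=\prod_{i\in P}\Sigma_i$. For $J\subseteq P$ we put $\Sigma_J=\prod_{j\in J}\Sigma_j$. The index $-i$ stands for $P\setminus\{i\}$. Strategies are pure unless stated otherwise.

**Dominance relation.** Let $T\subseteq\Sigma_{-i}$. A strategy $\sigma\in\Sigma_i$ is *weakly dominated* by $\sigma'$ against $T$ if $p_i(\sigma,\tau)\le p_i(\sigma',\tau)$ for all $\tau\in T$. It is *dominated* by $\sigma'$ if, in addition, one of these inequalities is strict.

**The classical iteration.** Let $S^0_i=\Sigma_i$. Let $S^{k+1}_i$ consist of the members of $S^k_i$ that no member of $S^k_i$ dominates against $S^k_{-i}$. Stage $k$ is *complete* if, for each $i$, every member of $S^k_i$ is weakly dominated against $S^k_{-i}$ by a member of $S^{k+1}_i$.

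In finite games all stages are complete. Berwanger [3] proved that all finite stages are complete in games of perfect information with payoffs in $\{0,1\}$.

**Example 1.** Consider the zero-sum version of the *Help-me?* game [5, 2]. Max either stops and receives $1$, or asks for help. Min then either helps, so that Max receives $2$, or returns the move. An infinite play gives Max $0$.

Max has the strategies $s_k$ (ask $k$ times, then stop) and $s_\omega$ (never stop). Min has the strategies $t_j$ (help at the $j$-th request) and $t_\omega$ (never help).

Each $s_k$ is dominated by $s_{k+1}$ and is incomparable with $s_\omega$. Each $t_j$ is dominated by $t_\omega$. Hence $S^1=\{(s_\omega,t_\omega)\}$. The classical iteration predicts the payoff $0$, although the value of the game is $1$.

### 2.2 Order theory

Let $(X,\preceq)$ be a quasi-ordered set. An element $x$ is *maximal* if $x\preceq y$ implies $y\preceq x$. A subset is *cofinal* if every element of $X$ is below one of its members.

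A *chain* is a non-empty totally quasi-ordered subset. Following [2], we write $C\sqsubseteq C'$ if every member of $C$ is below a member of $C'$. A chain is *maximal* if it is maximal for $\sqsubseteq$.

A *reduction* of $(X,\preceq)$ is a subset that is cofinal and upward closed. It is what remains after a deletion that keeps a dominator of everything, and keeps whatever is at least as good as something kept.

**Observation 2.** A finite intersection of reductions is a reduction. Every reduction contains all maximal elements. If the maximal elements are cofinal, they form the least reduction.

The *filter generated* by a family of subsets of $X$ consists of the supersets of finite intersections of its members, the empty intersection being $X$. It is *proper* if it does not contain $\emptyset$.

### 2.3 Logic

We write MSO for monadic second-order logic. For a finite set $O$, we regard $O^*$ as a tree with one successor function for each letter. A labelling of $O^*$ by a finite alphabet is *regular* if a finite automaton with output computes it. Regular labellings are MSO-definable.

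**Theorem 3** (Rabin [18, 19]). The MSO theory of $O^*$ is decidable. Given an MSO formula that some labelling satisfies, one can compute a regular labelling that satisfies it.

## 3 Filters of strategies

### 3.1 Iterating dominance

**Definition 4.** By recursion on the ordinal $\alpha$, we define a filter $\mathcal F^\alpha_J$ on $\Sigma_J$ for each $J\subseteq P$, and a quasi-order $\preceq^\alpha_i$ on $\Sigma_i$ for each $i\in P$. We write $\preceq^\alpha_J$ for the componentwise order on $\Sigma_J$.

1. $\mathcal F^\alpha_J$ is generated by the reductions of the orders $\preceq^\beta_J$ with $\beta<\alpha$.
2. $\sigma\preceq^\alpha_i\sigma'$ holds if $\{\tau\in\Sigma_{-i}\mid p_i(\sigma,\tau)\le p_i(\sigma',\tau)\}\in\mathcal F^\alpha_{-i}$.

The members of $\mathcal F^\alpha_J$ are called *$\alpha$-large*.

An $\alpha$-large set is a property that players can be expected to have after $\alpha$ rounds of reasoning. We have $\mathcal F^0_J=\{\Sigma_J\}$, so $\preceq^0_i$ is ordinary weak dominance. Each $\preceq_i^\alpha$ is transitive because filters are closed under intersections and supersets.

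**Observation 5.**

1. If $\beta\le\alpha$, then $\mathcal F^\beta_J\subseteq\mathcal F^\alpha_J$, and $\sigma\preceq^\beta_i\sigma'$ implies $\sigma\preceq^\alpha_i\sigma'$.
2. If $U\subseteq\Sigma_J$ is $\alpha$-large, then so is its cylinder $U\times\Sigma_{P\setminus J}$.

The second item holds because the cylinder of a reduction is a reduction.

It is not obvious that the filters stay proper, since different rounds may push a player in different directions. The next lemma resolves this by making improvements in the *reverse* order of the rounds. An improvement for an early order is also an improvement for every later one, so it cannot undo what has been achieved.

**Lemma 6.** Let $U\in\mathcal F^\alpha_P$, and let $X_i\subseteq\Sigma_i$ be finite and non-empty for each $i$. There are maps $\varphi_i:X_i\to\Sigma_i$ such that:

1. $\prod_i\varphi_i(X_i)\subseteq U$;
2. $\sigma\preceq_i^\alpha\varphi_i(\sigma)$ for all $\sigma\in X_i$;
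3. $p_i(\sigma,\tau)\le p_i(\varphi_i(\sigma),\tau)$ for all $\sigma\in X_i$ and all $\tau\in\prod_{j\ne i}\varphi_j(X_j)$.

*Proof.* We use induction on $\alpha$. If $U=\Sigma$, the identity maps will do.

Otherwise $U$ contains an intersection of finitely many reductions. Let $\beta<\alpha$ be the largest index of an order involved. By Observation 2, $U\supseteq D\cap U'$, where $D$ is a reduction of $\preceq^\beta_P$ and $U'\in\mathcal F^\beta_P$.

We first find maps $\psi_i:X_i\to\Sigma_i$ with $\sigma\preceq^\beta_i\psi_i(\sigma)$ and $\prod_i\psi_i(X_i)\subseteq D$. Start with the identity maps and go through the finitely many tuples of $\prod_iX_i$. For each tuple, raise the current images of its coordinates to a profile in $D$, using cofinality. The images of the earlier tuples stay in $D$, because $D$ is upward closed.

For $\sigma\in X_i$, the set
$$V_{i,\sigma}=\{\tau\in\Sigma_{-i}\mid p_i(\sigma,\tau)\le p_i(\psi_i(\sigma),\tau)\}$$
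is $\beta$-large. Let $U''\in\mathcal F^\beta_P$ be the intersection of $U'$ with the cylinders of all these sets. Apply the induction hypothesis at $\beta$ to $U''$ and the sets $\psi_i(X_i)$. It yields maps $\chi_i$, and we put $\varphi_i=\chi_i\circ\psi_i$.

The product $\prod_i\varphi_i(X_i)$ lies in $U''$ by item 1 for $\chi$. It lies in $D$ by item 2 for $\chi$ and upward closure. This proves item 1. Item 2 follows from transitivity and Observation 5.

For item 3, note that $\tau$ extends to a profile in $U''$, so $\tau\in V_{i,\sigma}$. Together with item 3 for $\chi$, this gives
$$p_i(\sigma,\tau)\le p_i(\psi_i(\sigma),\tau)\le p_i(\varphi_i(\sigma),\tau).\qquad∎$$

**Theorem 7.** In every game, and for every ordinal $\alpha$, each $\alpha$-large subset of $\Sigma_J$ is cofinal for $\preceq^\alpha_J$. In particular, all filters $\mathcal F^\alpha_J$ are proper. From some ordinal on they are constant, equal to proper filters $\mathcal F^\infty_J$.

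*Proof.* Apply Lemma 6 to the cylinder of the large set and to singletons $X_i$. Items 1 and 2 give cofinality. The filters increase with $\alpha$, and there is only a set of filters on each $\Sigma_J$, so they are eventually constant. ∎

**Example 8.** In Example 1, the reductions of $\preceq^0$ for Max are the sets $\{s_k\mid N\le k<\omega\}\cup\{s_\omega\}$ with $N<\omega$. For Min, the least reduction is $\{t_\omega\}$.

Against $t_\omega$, all $s_k$ with finite $k$ are equivalent and better than $s_\omega$. So after two rounds the sets $\{s_k\mid N\le k<\omega\}\times\{t_\omega\}$ are large. Max asks for a long time and then stops, and she receives the value $1$.

**Example 9.** In the game of Solan and Vieille [22], two players take turns, starting with Player 1, and either may quit. The payoffs are $(-1,2)$ if Player 1 quits, $(-2,1)$ if Player 2 quits, and $(0,0)$ if nobody does. There is no pure subgame-perfect equilibrium.

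Let $x_k$ and $y_k$ be the strategies of Players 1 and 2 that quit after $k\le\omega$ own passes. The classical iteration leaves $\{x_0,x_\omega\}\times\{y_\omega\}$, and then only $(x_\omega,y_\omega)$. This is not a Nash equilibrium.

With filters, the first round leaves $x_0$, $x_\omega$, $y_\omega$ and the tails of the chain $(y_k)_{k<\omega}$. The second round removes $y_\omega$, and the third removes $x_\omega$. The set $\{x_0\}\times\{y_k\mid k<\omega\}$ is then large, and all its members are Nash equilibria.

### 3.2 Guarantees and equilibria

A strategy $\sigma\in\Sigma_i$ *guarantees $t$ after $\alpha$ rounds* if $\{\tau\mid p_i(\sigma,\tau)\ge t\}$ is $\alpha$-large. This is the analogue of the assume-admissible rule [6]. The rule is useful only if the assumptions that the players make about each other can be met simultaneously.

**Theorem 10.** Suppose that each player $i$ has a strategy that guarantees $t_i$ after $\alpha$ rounds. Then every $\alpha$-large set of profiles contains a profile that gives each player $i$ at least $t_i$.

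*Proof.* Let $\sigma_i$ be these strategies. Let $U$ be the given set, intersected with the cylinders of the sets $\{\tau\mid p_i(\sigma_i,\tau)\ge t_i\}$. Apply Lemma 6 to $U$ and $X_i=\{\sigma_i\}$. It gives a profile $\sigma'\in U$ with $p_i(\sigma')\ge p_i(\sigma_i,\sigma'_{-i})\ge t_i$ for all $i$. ∎

**Corollary 11.** If a two-player zero-sum game has the value $v$, then for every $\alpha$ the supremum of the payoffs that can be guaranteed after $\alpha$ rounds is $v$ for Max and $-v$ for Min.

*Proof.* The suprema are at least $v$ and $-v$, because guarantees persist from round to round. If one were larger, the players would have guarantees with a positive sum. This contradicts Theorem 10. ∎

In a finite game, some mixed Nash equilibrium survives the classical iteration. This has the following counterpart.

**Theorem 12.** Let $U\in\mathcal F^\infty_P$, and let $X_i\subseteq\Sigma_i$ be finite and non-empty. There is a profile of finitely supported mixed strategies, concentrated on $U$, against which no deviation in any $X_i$ is profitable.

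If the payoffs are bounded, a limit of such profiles is a finitely additive probability $\mu$ on $\Sigma$ that gives mass $1$ to every member of $\mathcal F^\infty_P$ and satisfies
$$\int p_i(\sigma,\tau_{-i})\,d\mu(\tau)\le\int p_i(\tau)\,d\mu(\tau)\qquad\text{for all } i\in P,\ \sigma\in\Sigma_i .$$

*Proof.* Take the maps $\varphi_i$ from Lemma 6. By Nash's theorem [16], the finite game $\prod_i\varphi_i(X_i)$ has a mixed equilibrium $\mu_{X,U}$. By item 3, deviating to $\sigma\in X_i$ is no better than deviating to $\varphi_i(\sigma)$, which is not profitable.

The pairs $(X,U)$ are directed by enlarging the $X_i$ and shrinking $U$. Let $\mu$ be the setwise limit of $\mu_{X,U}$ along an ultrafilter that contains all final segments. Integrals of bounded functions pass to this limit, and each required condition holds on a final segment. ∎

### 3.3 Comparison with sets and with chains

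**Proposition 13.** Suppose that the classical stages $0,\dots,k-1$ are complete. Then:

1. $\mathcal F^k_J$ consists of the supersets of $S^k_J$, so $\preceq^k_i$ is weak dominance against $S^k_{-i}$;
2. $S^{k+1}_i$ consists of the members of $S^k_i$ that are $\preceq^k_i$-maximal in all of $\Sigma_i$;
3. stage $k$ is complete if and only if, for each $i$, the $\preceq^k_i$-maximal strategies are cofinal in $\Sigma_i$.

*Proof.* Item 1 is clear for $k=0$. Assume it for $k$. By Theorem 7, $S^k_i$ is cofinal for $\preceq^k_i$. Hence a member of $S^k_i$ is maximal in $S^k_i$ exactly when it is maximal in $\Sigma_i$, which is item 2.

By the same cofinality, every maximal strategy is equivalent to a member of $S^{k+1}_i$. This gives item 3.

If stage $k$ is complete, the tuples of maximal strategies form the least reduction of $\preceq^k_J$. So $\mathcal F^{k+1}_J$ is generated by the intersection of this reduction with $S^k_J$. By item 2, that intersection is $S^{k+1}_J$. ∎

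**Corollary 14.** In finite games, and in win/lose games of perfect information, $\mathcal F^k_J$ is generated by $S^k_J$ for every finite $k$.

We turn to chains. For a countable quasi-order $X$, the weakly increasing sequences form a closed subspace of the Polish space $X^\omega$. *Almost all* refers to a comeagre subset of this subspace. For $x\in X$, let
$$D_x=\{y\mid x\preceq y,\text{ or $x$ and $y$ have no common upper bound}\}.$$
This set is a reduction.

**Proposition 15.** Let $X$ be a countable quasi-order.

1. A weakly increasing sequence that meets every $D_x$ is a maximal chain. Almost all sequences do so.
2. A set $U\subseteq X$ contains a reduction if and only if almost all sequences are eventually in $U$.

*Proof.* The sequences that meet a given reduction form a dense open set, and each of them eventually stays in that reduction. This proves the second sentence of item 1 and one direction of item 2.

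Let $(y_n)$ meet every $D_x$, and let $C$ be a chain with $(y_n)\sqsubseteq C$. Any $x\in C$ has a common upper bound with each $y_n$. So $y_n\in D_x$ implies $x\preceq y_n$. Thus $C\sqsubseteq(y_n)$.

Suppose that $U$ contains no reduction. Then the upward closed set $\{y\mid z\in U\text{ for all }z\succeq y\}$ is not cofinal. So there is an $x$ such that every $y\succeq x$ lies below an element outside $U$. In the non-empty open set of sequences that start with $x$, almost all leave $U$ infinitely often. ∎

So on a countable set of strategies, the $1$-large sets are the properties that hold eventually along almost all maximal chains. Up to this meagre exception, our first round is the rationality notion of [2].

## 4 Sequential games with semicontinuous payoffs

In Example 1, the filter is needed because a payoff drops along an infinite play. We now show that, with perfect information and finitely many payoffs, this is the only possible cause at any finite round.

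**Definition 16.** A *sequential game* is played on a tree $H$ of finite histories. Every history has a non-empty set of children, of arbitrary cardinality, and belongs to one player. A strategy chooses a child of each history of its player. A *play* is an infinite branch, and each $p_i$ is a function on plays with finite range.

Let $c_i(h)$ be the largest value of $p_i$ on a play through $h$. The payoffs are *upper semicontinuous* if every play $\rho$ has, for each $i$, a prefix $h$ with $c_i(h)=p_i(\rho)$. The game is *well-founded* if every play has a prefix, called a *leaf*, through which no other play passes.

Well-founded games have upper semicontinuous payoffs. So do the generalised safety/reachability games of [2] in which no leaf has a positive payoff for any player.

A strategy is *compatible* with $h$ if its choices at the proper prefixes of $h$ lead towards $h$. A tuple of strategies is compatible with $h$ if all its components are.

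With infinite branching, an increasing chain might keep moving to new children of one history, and so have no limit. The next lemma shows that it would gain nothing by doing so. Dominance at a finite stage is definable, so it can distinguish only finitely many kinds of children.

**Lemma 17.** Let the payoffs be upper semicontinuous, and fix $k<\omega$, a player $i$ and a history $h$ of that player. The strategies of $i$ compatible with $h$ can be partitioned into finitely many classes with the following property.

If $\sigma,\sigma'$ are in the same class, $\sigma(h)\ne\sigma'(h)$, and $\sigma'$ weakly dominates $\sigma$ against $S^k_{-i}$, then $p_i(\sigma,\tau)=p_i(\sigma',\tau)$ for all $\tau\in S^k_{-i}$ compatible with $h$.

*Proof.* Regard $H$ as a structure $\mathfrak T$ with the child relation and finitely many unary predicates, which give the owner and the numbers $c_j(\cdot)$. The children are not ordered. Code a strategy by the set of children it chooses.

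The play generated by a profile is MSO-definable. Its payoff for $j$ is the least value of $c_j$ along it. By induction on $k$, each set $S^k_j$ is therefore MSO-definable in $\mathfrak T$.

For $\sigma$ compatible with $h$, let $Y_\sigma$ be the set of proper extensions of $h$ that are compatible with $\sigma$. It lies in the subtree $\mathfrak T_{\sigma(h)}$ rooted at $\sigma(h)$.

Let $\theta(h,Y,Y')$ be an MSO formula expressing the following. Whenever $\tau\in S^k_{-i}$ and $\rho,\rho'$ are plays through $h$ that follow $\tau$, and that after $h$ stay in $Y$ and $Y'$ respectively, we have $p_i(\rho)\le p_i(\rho')$. Thus $\theta(h,Y_\sigma,Y_{\sigma'})$ holds exactly when $p_i(\sigma,\tau)\le p_i(\sigma',\tau)$ for all $\tau\in S^k_{-i}$ compatible with $h$.

Let $q$ be the quantifier rank of $\theta$. Classify $\sigma$ by the rank-$q$ MSO theory of $(\mathfrak T_{\sigma(h)},Y_\sigma)$, with the root as a constant. There are finitely many such theories.

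Let $\sigma,\sigma'$ be in the same class, with $c=\sigma(h)$ different from $c'=\sigma'(h)$. We claim that
$$(\mathfrak T,h,Y_\sigma,Y_{\sigma'})\quad\text{and}\quad(\mathfrak T,h,Y_{\sigma'},Y_\sigma)$$
satisfy the same formulas of rank $q$. This is the usual composition argument [20].

Duplicator has a winning strategy in the $q$-round MSO Ehrenfeucht–Fraïssé game between $(\mathfrak T_c,Y_\sigma)$ and $(\mathfrak T_{c'},Y_{\sigma'})$. She uses one copy of it to match $\mathfrak T_c$ on the left with $\mathfrak T_{c'}$ on the right. She uses a second copy to match $\mathfrak T_{c'}$ on the left with $\mathfrak T_c$ on the right. Outside the two subtrees she copies Spoiler's moves. Set moves are split among these three parts. The only edges between the parts lead from $h$ to the two roots, and roots are matched with roots. So Duplicator wins, which proves the claim.

By hypothesis $\theta(h,Y_\sigma,Y_{\sigma'})$ holds. By the claim, so does $\theta(h,Y_{\sigma'},Y_\sigma)$. ∎

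**Theorem 18.** In a sequential game with upper semicontinuous payoffs, every finite stage of the classical iteration is complete. Hence $S^k_J$ is non-empty and generates $\mathcal F^k_J$ for all $k<\omega$.

*Proof.* Assume that the stages before $k$ are complete, and fix a player $i$. Write $\preceq$ for weak dominance against $S^k_{-i}$. By Proposition 13 and Zorn's Lemma, it suffices to find an upper bound for each chain $C\subseteq\Sigma_i$.

Let $\mathcal U$ be an ultrafilter on $C$ that contains all sets $\{\sigma\in C\mid\sigma_0\preceq\sigma\}$ with $\sigma_0\in C$. Call a history $h$ of player $i$ *settled* if $\mathcal U$-almost all $\sigma$ choose the same child of $h$.

Call a history *live* if, at each of its proper prefixes owned by $i$, that prefix is settled and the history follows the common choice. A live history is compatible with $\mathcal U$-almost all $\sigma$. No live history properly extends an unsettled history of player $i$.

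We define a strategy $\sigma^*$. At live settled histories it makes the common choice. At a live unsettled history $h$ of player $i$, one of the classes of Lemma 17 meets $C$ in a set $C_h\in\mathcal U$. Pick $\sigma_h\in C_h$, and let $\sigma^*$ follow $\sigma_h$ from $h$ on. Elsewhere $\sigma^*$ is arbitrary.

Let $\sigma_0\in C$ and $\tau\in S^k_{-i}$, and let $\rho$ be the play of $(\sigma^*,\tau)$. There are two cases.

*The play passes through a live unsettled history $h$ of player $i$.* As $h$ is unsettled, $\mathcal U$-almost all $\sigma$ differ from $\sigma_h$ at $h$. So we can choose $\sigma\in C_h$ with $\sigma_0\preceq\sigma$ and $\sigma(h)\ne\sigma_h(h)$. The strategies $\sigma$ and $\sigma_h$ are comparable, so Lemma 17 gives
$$p_i(\sigma_0,\tau)\le p_i(\sigma,\tau)=p_i(\sigma_h,\tau)=p_i(\sigma^*,\tau).$$

*The play passes through no such history.* Then all its prefixes are live. Choose a prefix $h$ with $c_i(h)=p_i(\rho)$, and choose $\sigma\in C$ compatible with $h$ such that $\sigma_0\preceq\sigma$. The play of $(\sigma,\tau)$ passes through $h$, so
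$$p_i(\sigma_0,\tau)\le p_i(\sigma,\tau)\le c_i(h)=p_i(\sigma^*,\tau).$$

Hence $\sigma^*$ is an upper bound of $C$. ∎

A two-player game is *strictly competitive* if the players rank its outcomes in opposite orders. Dominance depends only on these rankings. We may therefore treat a strictly competitive game with $n$ outcomes as a zero-sum game in which Max receives a payoff $p\in\{1,\dots,n\}$.

**Theorem 19.** In every well-founded strictly competitive game with $n$ outcomes, $S^{n-1}$ is non-empty and all its profiles yield the value of the game.

*Proof.* Well-founded games are determined [11]. So the game and its subgames have values, and both players have optimal strategies. Let $v$ be the value. Let $m_k$ and $M_k$ be the least and the greatest payoff on $S^k$, which is non-empty by Theorem 18.

By Theorem 7 and Proposition 13, each player's optimal strategy is weakly dominated at stage $k$ by a member of $S^k_i$. Hence $m_k\le v\le M_k$. By Proposition 13, the members of $S^{k+1}_i$ are $\preceq_i^k$-maximal in all of $\Sigma_i$.

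**Claim 1.** If $M_k=v$ or $m_k=v$, then $p$ is constant on $S^{k+1}$.

By symmetry, let $M_k=v$. An optimal strategy of Max weakly dominates every member of $S^k_{\mathrm{Max}}$ against $S^k_{\mathrm{Min}}$. So the members of $S^{k+1}_{\mathrm{Max}}$ are equivalent to it, and they obtain $v$ against all of $S^k_{\mathrm{Min}}$.

**Claim 2.** If $M_k>v$, then $M_{k+2}<M_k$. Symmetrically, if $m_k<v$, then $m_{k+2}>m_k$.

Put $M=M_k$. Let $W$ be the set of histories from which Max can force a payoff of at least $M$. The root is not in $W$.

We first show the following.

> $(\ast)$ If $\sigma\in S^{k+1}_{\mathrm{Max}}$, $\tau\in S^k_{\mathrm{Min}}$, and their play visits some $h\in W$, then $p(\sigma,\tau)=M$.

Let $\sigma'$ be $\sigma$ modified from $h$ on so as to force at least $M$. Against each member of $S^k_{\mathrm{Min}}$, either the play avoids $h$ and is unchanged, or $\sigma'$ obtains at least $M$ while $\sigma$ obtains at most $M$. So $\sigma\preceq^k\sigma'$. Maximality of $\sigma$ gives $p(\sigma,\tau)=p(\sigma',\tau)\ge M$, which proves $(\ast)$.

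Now suppose that $(\sigma,\tau)\in S^{k+2}$ has payoff $M$. Its play starts outside $W$ and reaches a leaf in $W$. So it has a step from some $h\notin W$ to a child $h'\in W$, and $h$ must belong to Min. Let $\tau'$ be $\tau$ modified from $h$ on so as to force less than $M$.

Take any $\sigma'\in S^{k+1}_{\mathrm{Max}}$. If it is not compatible with $h$, then $\tau$ and $\tau'$ give the same play against it. If it is, the play of $(\sigma',\tau)$ visits $h'$, and $(\ast)$ gives $p(\sigma',\tau)=M>p(\sigma',\tau')$. The second case occurs for $\sigma'=\sigma$. So $\tau'$ dominates $\tau$ against $S^{k+1}_{\mathrm{Max}}$. This contradicts the maximality of $\tau$ and proves Claim 2.

Let $d_k=M_k-m_k$. We show by induction on $d$ that $d_k\le d$ implies $d_{k+d}=0$. This is clear if $d_k=0$. If $d_k>0$ and $v\in\{m_k,M_k\}$, Claim 1 gives $d_{k+1}=0$. Otherwise Claim 2 gives $d_{k+2}\le d-2$, and the induction hypothesis applies.

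Since $d_0\le n-1$, we obtain $m_{n-1}=M_{n-1}=v$. ∎

The bound $n-1$ is the one known for finite trees [10]. Example 1 shows that well-foundedness cannot be dropped for the classical iteration.

## 5 Regular games

We return to games on finite graphs, where filters are needed, and show that they can be computed with.

**Definition 20.** A *regular game* has a finite set $V$ of states with an initial state, finite action sets $A_i$, and a finite set $O$ of signals. Put $A=\prod_iA_i$. Two functions $\delta:V\times A\to V$ and $o:V\times A\to O$ give the next state and a signal that all players observe.

A strategy is a function $\sigma_i:O^*\to A_i$. It has *finite memory* if it is a regular labelling. A profile generates a sequence in $A^\omega$. Each $p_i$ is a function on $A^\omega$ with finitely many rational values, each taken on an effectively given ω-regular set.

Turn-based games on finite graphs arise when the signal is the new vertex and only the owner's action matters. This coding duplicates strategies, which is harmless, because reductions are closed under equivalence. In particular, the class contains all generalised safety/reachability games. It also contains concurrent games with pure strategies, and blind games, where $O$ is a singleton.

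### 5.1 Definability

Definition 4 quantifies over *sets* of strategies, which MSO cannot do. The following lemma removes this quantifier.

**Lemma 21.** Let $\preceq^0\,\subseteq\dots\subseteq\,\preceq^{k-1}$ be quasi-orders on a set $X$, and let $U_0\subseteq X$. For $j<k$, define
$$I_j=\{y\mid z\in U_j\text{ for all }z\succeq^jy\},\qquad U_{j+1}=\{x\mid x\preceq^jy\text{ for some }y\in I_j\}.$$
Then $U_0$ belongs to the filter generated by the reductions of these orders if and only if $U_k=X$.

*Proof.* Suppose that $U_0\supseteq D_0\cap\dots\cap D_{k-1}$, where $D_j$ is a reduction of $\preceq^j$. Let $E_j=D_j\cap\dots\cap D_{k-1}$ and $E_k=X$. Since the orders increase, both $E_j$ and $E_{j+1}$ are upward closed for $\preceq^j$.

We show $E_j\subseteq U_j$ by induction on $j$. This holds for $j=0$. Given $x\in E_{j+1}$, choose $y\in D_j$ with $x\preceq^jy$. Then $y\in E_j$. As $E_j$ is upward closed and contained in $U_j$, we have $y\in I_j$, and so $x\in U_{j+1}$. Thus $U_k=X$.

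Conversely, suppose that $U_k=X$. The set $D_j=I_j\cup(X\setminus U_{j+1})$ is a reduction of $\preceq^j$, and $D_j\cap U_{j+1}\subseteq I_j\subseteq U_j$. By downward induction on $j$, an element of all the $D_j$ lies in every $U_j$, and hence in $U_0$. ∎

**Lemma 22.** In a regular game, for every $k<\omega$, the orders $\preceq^k_i$ are effectively MSO-definable over $O^*$. For every MSO-definable $U\subseteq\Sigma_J$, possibly with parameters, the statement "$U$ is $k$-large" is effectively MSO-definable in those parameters.

*Proof.* A profile is a labelling of $O^*$ by $A$. Its play is the unique branch from the root that admits a labelling by states which starts in the initial state and is consistent with $\delta$ and $o$. An ω-regular condition on the actions along a branch is MSO-expressible [8]. So the relation $p_i(\sigma,\tau)\le p_i(\sigma',\tau)$ is definable.

We now use induction on $k$. If the orders $\preceq^j_i$ with $j<k$ are definable, then Lemma 21, applied to $\Sigma_J$, expresses $k$-largeness by quantifying over strategies only. Definition 4 then expresses $\preceq^k_i$. ∎

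### 5.2 Algorithmic properties

**Theorem 23.** Given a regular game and $k<\omega$, one can:

1. decide whether a given MSO-definable set of profiles is $k$-large, and in particular whether the play satisfies a given ω-regular specification after $k$ rounds;
2. compute the greatest payoff that a player can guarantee after $k$ rounds, together with a finite-memory strategy that guarantees it;
3. decide whether $\preceq^k_i$ equals $\preceq^{k+1}_i$ for all $i$. If so, then $\mathcal F^\infty_J=\mathcal F^{k+1}_J$ for all $J$.

*Proof.* By Lemma 22, each question is an MSO sentence, or one of finitely many. The strategies that guarantee a given payoff form an MSO-definable set. Now apply Theorem 3.

For the last assertion, if the orders agree, then round $k+2$ adds no new reduction. By induction, no later round adds one either. ∎

On win/lose games of perfect information, Corollary 14 shows that item 1 is model checking under $k$ rounds of classical admissibility.

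The next theorem shows that the finite rounds are faithfully represented by finite-memory strategies. It also obtains maximal chains without Zorn's Lemma.

**Theorem 24.** Let $\Gamma$ be a regular game, and let $\Gamma^{\mathrm{fin}}$ be its restriction to finite-memory strategies.

1. For $k<\omega$, the orders $\preceq^k_i$ of $\Gamma^{\mathrm{fin}}$ are the restrictions of those of $\Gamma$. An MSO-definable set is $k$-large in $\Gamma$ if and only if its trace is $k$-large in $\Gamma^{\mathrm{fin}}$.
2. Above every finite-memory strategy there is a computable chain that is maximal in $\Gamma^{\mathrm{fin}}$ for ordinary dominance.
3. There is a computable sequence of finite-memory profiles that is eventually in every MSO-definable $\omega$-large set.

*Proof.* Consider formulas built from MSO-definable relations between strategies by Boolean connectives and quantifiers over strategies. Finite-memory parameters are definable. So, by Theorem 3, a true existential statement with such parameters has a finite-memory witness. By induction on formulas, truth does not change when the quantifiers are restricted to finite-memory strategies.

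Lemma 21 is purely order-theoretic. Hence the formulas of Lemma 22, with restricted quantifiers, define the orders and largeness in $\Gamma^{\mathrm{fin}}$. This proves item 1.

For item 2, enumerate the player's finite-memory strategies as $x_0,x_1,\dots$, and let $y_0$ be the given one. The reductions $D_{x_n}$ of Proposition 15 are defined by formulas of the above kind. So Theorem 3 computes a finite-memory strategy $y_{n+1}\in D_{x_n}$ with $y_n\preceq^0y_{n+1}$. By Proposition 15, the chain $(y_n)$ is maximal.

For item 3, a set is $\omega$-large exactly when it is $k$-large for some finite $k$. By Theorem 23, we can enumerate the formulas that define such sets of profiles. The first $n$ of them have a common solution by Theorem 7, and Theorem 3 computes a finite-memory one. ∎

The restriction to finite memory in item 2 is essential. Basset et al. [2] exhibit chains that lie below no maximal chain. In regular games the situation is worse: whether there is any maximal chain can depend on the axioms of set theory.

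**Proposition 25.** There is a blind two-player regular game with payoffs in $\{0,1\}$ for which the statement "Player 1 has a maximal chain of strategies" is independent of ZFC, provided that ZFC is consistent.

*Proof.* Both players emit bits and observe nothing, so their strategies are sets $A,B\subseteq\mathbb N$. Player 1 wins if $A$ is infinite and $A\cap B$ is finite. This condition is ω-regular.

Finite sets are strictly below all infinite ones, so we may ignore them. Write $\subseteq^*$ for inclusion up to a finite set. For infinite $A$ and $A'$, we have $A\preceq^0A'$ exactly when $A'\subseteq^*A$. Indeed, if $A'\setminus A$ is infinite, then against this set $A$ wins and $A'$ loses. The other direction is immediate.

For a chain $C$, let $\mathcal G=\{Z\mid A\subseteq^*Z\text{ for some }A\in C\}$. We claim that $C$ is maximal exactly when $\mathcal G$ is an ultrafilter.

If neither $Z$ nor its complement is in $\mathcal G$, then $\{A\cap Z\mid A\in C\}$ is a chain of infinite sets strictly above $C$. Conversely, let $\mathcal G$ be an ultrafilter and let $C\sqsubseteq C'$. Each $A'\in C'$ has infinite intersection with every member of $C$. So $A'\in\mathcal G$, and hence $C'\sqsubseteq C$.

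Under the continuum hypothesis, enumerate the subsets of $\mathbb N$ as $(Z_\xi)_{\xi<\omega_1}$. Choose an infinite $A_\xi$ that is almost contained in all earlier $A_\eta$, and that is contained in $Z_\xi$ or in its complement. These sets form a maximal chain.

On the other hand, a non-principal ultrafilter is never countably generated. So if $C$ is maximal, every countable part of $C$ is bounded in $C$. Any countably many members of $\mathcal G$ then almost contain a single member of $\mathcal G$, that is, $\mathcal G$ is a P-point. Shelah proved that it is consistent that there are no P-points [24]. ∎

Theorems 7 and 23 apply to this game as to any other regular game.

## 6 Conclusions and outlook

Admissibility breaks down in quantitative games because a round of deletion may have no smallest legitimate result. Keeping all legitimate results, as a filter, repairs it. The resulting iteration is available in every game, respects values and equilibria, and extends both the classical procedure and the chain-based notion of [2]. In regular games each of its finite rounds is decidable. In well-founded games with finitely many outcomes, the finite rounds need no repair, and this extends Ewerhart's theorem to all strictly competitive games of that kind.

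Our algorithmic results concern a given finite number of rounds. We do not bound the number of rounds, and we do not claim that $\mathcal F^\infty$ is decidable. The algorithms obtained from Rabin's theorem are non-elementary, and the chains of Theorem 24 need not be uniform in the sense of [2]. Efficient algorithms for the first few rounds would be valuable, as would an effective treatment of mean-payoff objectives [9], to which Section 3 applies but Section 5 does not. Finally, Example 8 suggests that with filters Theorem 19 might extend to all zero-sum generalised safety/reachability games. We leave this open.

## References

1. K. R. Apt and S. Simon. Iterated elimination of weakly dominated strategies in well-founded games. *TARK 2023*, EPTCS 379, 16–30.
2. N. Basset, I. Jecker, A. Pauly, J.-F. Raskin and M. Van den Bogaard. Beyond admissibility: Dominance between chains of strategies. *CSL 2018*. arXiv:1805.11608.
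3. D. Berwanger. Admissibility in infinite games. *STACS 2007*.
4. R. Brenguier, A. Pauly, J.-F. Raskin and O. Sankur. Admissibility in games with imperfect information. *CONCUR 2017*.
5. R. Brenguier, G. A. Pérez, J.-F. Raskin and O. Sankur. Admissibility in quantitative graph games. *FSTTCS 2016*. arXiv:1611.08677.
6. R. Brenguier, J.-F. Raskin and O. Sankur. Assume-admissible synthesis. *Acta Informatica* 54, 2017.
7. R. Brenguier, J.-F. Raskin and M. Sassolas. The complexity of admissibility in omega-regular games. *CSL-LICS 2014*. arXiv:1304.1682.
8. J. R. Büchi. On a decision method in restricted second order arithmetic. *Logic, Methodology and Philosophy of Science*, 1962.
9. A. Ehrenfeucht and J. Mycielski. Positional strategies for mean payoff games. *International Journal of Game Theory* 8, 1979.
10. C. Ewerhart. Iterated weak dominance in strictly competitive games of perfect information. *Journal of Economic Theory* 107, 2002.
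11. D. Gale and F. M. Stewart. Infinite games with perfect information. *Contributions to the Theory of Games II*, 1953.
12. Hsieh et al. Iterated bounded dominance. *Economics Letters* 232, 111360, 2023.
13. M. O. Jackson. Implementation in undominated strategies: A look at bounded mechanisms. *Review of Economic Studies* 59, 1992.
14. M. A. Khan, A. P. Pedersen and M. B. Stinchcombe. All games have equilibria. arXiv:2607.15452, 2026.
15. K. Kunen. *Set Theory: An Introduction to Independence Proofs*. North-Holland, 1980.
16. J. Nash. Non-cooperative games. *Annals of Mathematics* 54, 1951.
17. A. Pauly. Parameterized games and parameterized automata. *GandALF 2018*. arXiv:1809.03093.
18. M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Transactions of the AMS* 141, 1969.
19. M. O. Rabin. *Automata on Infinite Objects and Church's Problem*. AMS, 1972.
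20. S. Shelah. The monadic theory of order. *Annals of Mathematics* 102, 1975.
21. L. K. Simon and M. B. Stinchcombe. Equilibrium refinement for infinite normal-form games. *Econometrica* 63, 1995.
22. E. Solan and N. Vieille. Deterministic multi-player Dynkin games. *Journal of Mathematical Economics* 39, 2003.
23. M. Whitmeyer. There ain't no such thing as a free equilibrium. arXiv:2608.06327, 2026.
24. E. L. Wimmers. The Shelah P-point independence theorem. *Israel Journal of Mathematics* 43, 1982.
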